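\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\tri}{\mathcal{T}}
\newcommand{\trijr}{\mathcal{T}_\mathrm{JR}}
\newcommand{\bdl}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rpp}{\R P^2}
\newcommand{\rps}{\R P^3}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Crushing, projective planes and connected sums]
{Crushing, projective planes and the exact complexity of connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crushing a normal sphere simplifies a 3-manifold triangulation and decomposes
the manifold at the same time. Burton extended this technique to
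non-orientable manifolds, but his prime decomposition algorithm can stop
without an answer if there is a two-sided projective plane.

We describe crushing as an explicit surgery, and obtain a prime decomposition
algorithm that succeeds on every closed triangulation. We then count exactly
what crushing saves. Suppose $M$ is closed, is not prime, has no two-sided
projective planes, and has $k$ irreducible summands and $g$ sphere bundle
summands. We prove that every minimal triangulation of $M$ has one vertex and
exactly $\mathrm{c}(M)+2k+3g$ tetrahedra, where $\mathrm{c}$ is Matveev
complexity. We also find the minimum for every prescribed number of vertices,
and show that the formula fails if two-sided projective planes are allowed.
\end{abstract}

\maketitle

\section{Introduction}

Many of the 3-manifold algorithms that run on real computers rest on the
crushing procedure of Jaco and Rubinstein \cite{jr}, which grew out of
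unpublished work of Casson. The procedure takes a non-trivial normal sphere and
returns a smaller triangulation, at the price of some changes to the topology.
Burton \cite{burton} broke it into three elementary moves and listed the
possible changes for manifolds without two-sided projective planes. From this
he derived a prime decomposition algorithm for non-orientable manifolds, and a
proof that minimal triangulations of $\mathbb{P}^2$-irreducible manifolds are,
with two exceptions, 0-efficient.

Both applications have limits. The algorithm gives up if crushing identifies an
edge with itself in reverse, which two-sided projective planes can cause. The
results on minimal triangulations say nothing about connected sums. Our aims
are (i)~to remove the first limit, and (ii)~to sharpen the analysis of crushing
until it determines the exact size of a minimal triangulation of a connected
sum. We consider only triangulations without boundary faces.

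In Section~\ref{s-surgery} we show that crushing is surgery along an explicit
system of spheres and projective planes (Theorem~\ref{t-surgery}). The class of
triangulations that we allow is preserved by crushing, so the procedure can
always be repeated. We also bound the number of spheres needed by the dimension
of a space of normal surfaces (Theorem~\ref{t-count}).

In Section~\ref{s-prime} we give a prime decomposition algorithm with no
hypotheses and no failure case (Theorem~\ref{t-alg}). On an input with $n$
tetrahedra it crushes at most $n$ surfaces, takes time
$4^n\operatorname{poly}(n)$, and returns summands with $O(n)$ tetrahedra in
total. The general algorithm of Jaco and Tollefson \cite{jt} instead cuts along
normal spheres and retriangulates, which can enlarge the triangulation
enormously.

In Section~\ref{s-minimal} we turn to $\Delta(M)$, the least number of
tetrahedra in a triangulation of $M$. Unlike Matveev's complexity
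$\mathrm{c}(M)$, this is not additive under connected sum. We prove that
\begin{equation}\label{e-main}
\Delta(M)=\mathrm{c}(M)+2k+3g
\end{equation}
whenever $M$ is closed, has no two-sided projective planes, and is the sum of
$k$ irreducible manifolds other than $S^3$ and $g$ sphere bundles over the
circle, with $k+g\geq2$. For instance, a sum of $k\geq2$ copies of $\rps$ needs
exactly $2k$ tetrahedra, and a sum of $g\geq2$ copies of $S^2\times S^1$ needs
exactly $3g$. Theorem~\ref{t-exact} gives the minimum for each number of
vertices, and Example~\ref{x-fail} shows that the hypothesis on projective
planes cannot be dropped from \eqref{e-main}. One consequence needs no
hypothesis at all: $n\geq2$ tetrahedra can carry at most $n/2$ prime summands,
and this is sharp.

The closest earlier work on \eqref{e-main} is by Barchechat \cite{barchechat}.
He triangulates the sum of two orientable one-vertex triangulations using four
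extra tetrahedra, and finds normal spheres with at most two quadrilateral types
in minimal triangulations of reducible manifolds. Formula \eqref{e-main} shows
that four is optimal for two irreducible summands with positive complexity,
whereas each further irreducible summand costs only two. We know of no earlier
exact formula. The bound of $n+1$ vertices for $n>2$ tetrahedra
\cite{burton-faces,st} is a consequence of Theorem~\ref{t-exact}.

Several of our tools have precedents. Cutting along the frontier of the product
regions goes back to \cite{jr,barchechat}, and we use the language of
Lackenby's parallelity bundles \cite{lackenby}. The effect of a single
elementary move near invalid edges is studied in \cite{burton,bdhh}. He,
Sedgwick and Spreer \cite{hss}, building on \cite[Theorem~4.1]{jt}, show that
quadrilateral vertex spheres have trivial product regions. This corresponds to
the case $\delta=1$ of Theorem~\ref{t-count}, for which we give a different
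proof that covers all dimensions $\delta$ and non-orientable manifolds.

\subsection{Preliminaries}

A \emph{triangulation} $\tri$ consists of $n$ tetrahedra with all their faces
glued affinely in pairs, and $|\tri|$ is the resulting space. It is
\emph{closed} if $|\tri|$ is a 3-manifold. An edge is \emph{invalid} if it is
identified with itself in reverse. If there are no invalid edges, then $\tri$
is closed precisely when $\chi(|\tri|)=0$. A face $abc$ is a \emph{cone} if
$ab$ is identified with $ac$ by a map fixing $a$. A \emph{sphere bundle} is
either of the two $S^2$-bundles over $S^1$.

We call $\tri$ an \emph{orbifold triangulation} if every vertex link is $S^2$
or $\rpp$. Then $|\tri|$ is a manifold away from finitely many \emph{cone
points}, whose neighbourhoods are cones on $\rpp$. These are the vertices with
link $\rpp$ and the midpoints of the invalid edges. Surfaces always avoid cone
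points. If $\Sigma$ is a disjoint union of spheres and two-sided projective
planes in such a space $X$, then \emph{surgery} on $\Sigma$ produces the space
$X_\Sigma$ obtained by cutting along $\Sigma$ and coning off each new boundary
component. We write $\Omega$ for the suspension of $\rpp$.

We use standard normal coordinates, in which $\chi$ is linear. A connected
normal surface is \emph{non-trivial} if it is not a vertex link. Let $Q$ be a
set of quadrilateral types, at most one per tetrahedron. Let
$V(Q)\subseteq\R^Q$ consist of the vectors that extend, by adding triangle
coordinates, to real solutions of the matching equations. Extensions are unique
up to vertex links. Hence a non-negative integral $x\in V(Q)$ has a unique
non-negative extension $\hat x$ with a zero triangle coordinate at every
vertex, and $\hat x$ is integral. Every normal surface without vertex linking
components has this form. If $x$ is even then $\hat x$ is a two-sided surface
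that avoids the cone points. For a normal surface $S$, let $Q(S)$ be the set of
quadrilateral types that it uses, and put
\[ \delta(S)=\dim V(Q(S)). \]
Thus $\delta(S)=1$ says that $S$ is a multiple of a quadrilateral vertex
surface.

We quote the following results.
\begin{itemize}
\item[(Q)] \cite{tollefson} For closed $\tri$, the space $V(Q(S))$ is the
kernel of the following matrix, which has one row for each edge and one column
for each type in $Q(S)$. Orient $|\tri|$ locally along each edge. The column of
the quadrilateral separating $ab$ from $cd$ is
$\pm[ac]\pm[bd]\mp[ad]\mp[bc]$, where the upper sign is taken at those edges
whose local orientation agrees with a fixed orientation of the tetrahedron.

\item[(E)] A closed triangulation is \emph{0-efficient} if it has no
non-trivial normal sphere. Suppose $\tri$ is connected and 0-efficient, with no
two-sided projective planes. Then $|\tri|$ is irreducible. If $|\tri|=S^3$
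there are at most two vertices; otherwise there is one vertex and no face is a
cone. See \cite[Section~5]{jr} and the proofs of
\cite[Corollaries~9 and~10]{burton}, which use minimality only to obtain
0-efficiency. Moreover, minimal triangulations of $\mathbb{P}^2$-irreducible
manifolds other than $S^3$, $\rps$ and $L_{3,1}$ have one vertex
\cite[Corollary~9]{burton}.

\item[(C)] By the census of small triangulations \cite{burton-thesis},
$\Delta(S^3)=1$, $\Delta(\rpp\times S^1)=3$, and $\Delta=2$ for $\rps$,
$L_{3,1}$ and both sphere bundles. Each of $\rps$ and $L_{3,1}$ has a minimal
triangulation with two vertices.

\item[(M)] \cite{matveev,mp} Matveev complexity is additive under connected
sum. It vanishes on $S^3$, $\rps$, $L_{3,1}$ and the sphere bundles, and equals
$\Delta$ on all other closed $\mathbb{P}^2$-irreducible manifolds.
\end{itemize}

The following is the procedure of \cite[Definition~1]{burton}, with one
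intermediate stage given a name.

\begin{defn}\label{d-crush}
Let $S$ be a normal surface in $\tri$. Whenever a tetrahedron $abcd$ contains
quadrilaterals of $S$, say separating $ab$ from $cd$, replace it by two
triangular pillows. One has faces $abc$ and $abd$, with $c$ matched to $d$. The
other has faces $acd$ and $bcd$, with $a$ matched to $b$. All faces keep their
gluings. Call the result $\tri^+$. \emph{Crushing} $S$ produces the
triangulation $\trijr$ obtained from $\tri^+$ by flattening all pillows.
\end{defn}

Flattening does not change the topology, vertices or edges of a component that
contains a tetrahedron. Any other component is a cycle of pillows, and
disappears. Going around such a cycle permutes the three corners. The component
is $S^3$ with three vertices if this permutation is trivial, $L_{3,1}$ with one
vertex if it has order three, and $\Omega$ if it has order two.

\section{Crushing as surgery}\label{s-surgery}

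Let $\tri$ be an orbifold triangulation, and let $S$ be a non-trivial normal
sphere or two-sided projective plane. Remove small neighbourhoods of the
vertices, cut along $S$, and call the result $N$. Its boundary consists of the
vertex links and two copies of $S$.

The edges of $\tri$ are cut into \emph{segments}. Each face is cut into a
central hexagon and some \emph{strips} between parallel arcs. Each tetrahedron
is cut into \emph{prisms} between parallel discs, together with either one
truncated tetrahedron or two \emph{wedges}.

Let $\bdl$ be a regular neighbourhood in $N$ of all the segments, strips and
prisms. It is fibred by intervals parallel to the segments. The base is a
compact 2-orbifold, with one point of order two for each invalid edge: near the
middle segment of such an edge, $\bdl$ looks like $(D^2\times I)/\pm1$, where
$I=[-1,1]$. We call the components of the base \emph{regions}. Over each
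boundary circle of a region lies a \emph{vertical} annulus or M\"obius band.

No closed region carries a product bundle. Indeed, such a bundle would lie
between a copy of $S$ and a normally parallel component of $\partial N$. This
could only be the other copy of $S$, which would leave no room for the wedges.

Let $G$ be the closure of $N-\bdl$. A wedge meets $G$ in a thickened hexagon,
which is also what remains of a pillow when neighbourhoods of its vertices and
edges are removed. Therefore \emph{$G$ is $|\tri^+|$ with neighbourhoods of its
vertices and edges removed}. In particular, edges of $\tri^+$ correspond to
boundary circles of regions. The invalid edges correspond to the vertical
M\"obius bands.

\begin{theorem}\label{t-surgery}
There is a system $\Sigma$ of disjoint spheres and two-sided projective planes
in $|\tri|$, consisting of $S$ and one surface for each edge of $\tri^+$, such
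that
\[ |\tri|_\Sigma\;\cong\;|\tri^+|\sqcup\bigsqcup_R Y_R . \]
Here $R$ runs over the regions, and each $Y_R$ is $S^3$, $\rps$ or $\Omega$.
The surface for an edge is a projective plane precisely when that edge is
invalid. In particular, $\trijr$ is an orbifold triangulation, and is obtained
from $|\tri|$ by surgery followed by deleting copies of $S^3$, $\rps$,
$L_{3,1}$ and $\Omega$.
\end{theorem}

\begin{proof}
The space $|\tri|_S$ is $N$ with a cone attached to each boundary component
$F$. The vertical surfaces meet $F$ in disjoint two-sided curves, each of which
bounds a disc in $F$. We may take these discs to be pairwise nested or
disjoint: in $\rpp$ this is automatic, and in $S^2$ we take the discs that miss
a fixed point. Push them into the cone, to obtain disjoint properly embedded
discs that miss the apex. They cut the cone into pieces, each of which is a
cone on its own boundary.

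Capping the vertical surfaces with these discs gives disjoint spheres and
two-sided projective planes. These miss the apexes, so we may regard them as
lying in $|\tri|-S$. Together with $S$ they form $\Sigma$.

Now perform the surgery. Regard each new ball as $D^2\times I$ and each new
cone on $\rpp$ as $(D^2\times I)/\pm1$, with $\partial D^2\times I$ attached to
the vertical surface. On the side of $G$, this restores the neighbourhoods of
the edges of $\tri^+$. On the side of $\bdl$, it extends the fibration over a
closed orbifold $\hat R$ for each region $R$. In both cases the pieces of the
old cones then cone off every boundary component. So $G$ becomes $|\tri^+|$,
and $R$ gives a space $Y_R$ obtained by coning off the boundary of an
$I$-bundle over $\hat R$. Each of these boundary components is $S^2$ or $\rpp$.

If the bundle is a product then $Y_R$ is $S^3$ or $\Omega$. Otherwise its
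boundary is a connected double cover of $\hat R$, branched at the points of
order two. There is an even number of these, so the cover has even Euler
characteristic and is a sphere. The covering involution is then the antipodal
map or a half-turn, giving $Y_R=\rps$ or $Y_R=\Omega$ respectively.
\end{proof}

Many of these surgeries are redundant. The next result limits the others.

\begin{theorem}\label{t-count}
Let $\tri$ be closed, and let $S$ be a non-trivial normal sphere. Then
\begin{equation}\label{e-count}
\sum_{Y_R\neq\Omega}\bigl(1-\chi(R)\bigr)+\sum_{Y_R=\Omega}\bigl(-\chi(R)\bigr)
\;\leq\;\delta(S)-1,
\end{equation}
and every term on the left is non-negative. Consequently $|\tri^+|$ is obtained
from $|\tri|$ by surgery on at most $\delta(S)$ spheres and some two-sided
projective planes, followed by deleting copies of $\rps$.
\end{theorem}

\begin{proof}
Here the regions are surfaces, and $\partial N$ consists of spheres. If
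$Y_R=\Omega$ then $R$ is planar with at least two boundary circles, exactly two
of which carry M\"obius bands, and so the bundle over $R$ is a non-orientable
3-manifold. Otherwise the bundle is orientable, and $R$ is not a sphere because
closed product regions do not occur. This proves non-negativity.

Suppose $\tri$ has $e$ edges, and put $q=|Q(S)|$. The number of segments is $e$
plus the number of vertices of $S$. The number of strips is the number of edges
of $S$. The number of prisms is the number of discs of $S$, minus $q$. Hence
\begin{equation}\label{e-euler}
\sum_R\chi(R)=e+2-q.
\end{equation}

Pass to the orientation double cover, which is two copies of $\tri$ in the
orientable case. Call a function on its edges or regions \emph{odd} if the deck
transformation changes its sign. Let $W$ be the space of odd functions $u$ on
edges for which
\begin{equation}\label{e-balance}
u(ac)+u(bd)=u(ad)+u(bc)
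\end{equation}
in every tetrahedron with quadrilaterals separating $ab$ from $cd$. A lift of
an edge is a local orientation along it, so $W$ is the kernel of the transpose
of the matrix in (Q). Thus $\dim W=e-q+\delta(S)$.

The odd functions $y$ on regions form a space of dimension $r$, the number of
regions with $Y_R\neq\Omega$. Given such a $y$, assign to each segment the
value of its region, and let $\Phi(y)$ assign to each edge the sum over its
segments. In a tetrahedron as above, the segments of $ac$ fall into three
groups: those before the quadrilaterals, those between them, and those after
them. The first group is joined by strips to the corresponding group on $ad$,
and the last to the corresponding group on $bc$. The middle groups of all four
edges are joined to each other. So
$\Phi(y)(ij)=\alpha_i+\kappa+\alpha_j$ for $i\in\{a,b\}$ and $j\in\{c,d\}$,
with suitable constants, and \eqref{e-balance} holds. That is, $\Phi(y)\in W$.

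Suppose $\Phi(y)=0$. Co-orient $S$. For each point $p$ where the lifted surface
meets an edge, let $f(p)$ be the sum over the segments of that edge on the
positive side of $p$. The sum on the negative side is $-f(p)$. A normal arc
cuts off a corner of its face, and the segments between the arc and that corner
are paired by strips. So $f$ takes the same value at both ends of the arc. It
follows that $f$ is constant on each of the two lifts of $S$, and the two
constants are opposite. Since $f$ determines all partial sums along all edges,
it determines $y$. Hence $\dim\ker\Phi\leq1$, and
\[ r-1\leq e-q+\delta(S). \]
Together with \eqref{e-euler}, this is \eqref{e-count}.

Finally, let $R$ have $b$ boundary circles. If $Y_R=S^3$, undoing one of its
$b$ surgeries absorbs $Y_R$ and leaves $b-1=1-\chi(R)$ spheres. If
$Y_R=\Omega$, undoing one surgery on a projective plane absorbs $Y_R$, and
there are $b-2=-\chi(R)$ spheres. If $Y_R=\rps$ there are $b=1-\chi(R)$
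spheres. Counting $S$ as well gives at most $\delta(S)$.
\end{proof}

\begin{corollary}\label{c-vertex}
Suppose also that $\delta(S)=1$ and that $|\tri|$ has no two-sided projective
planes. Then every region is a disc or a closed projective plane. The manifold
$|\tri|_S$ consists of $|\tri^+|$ and one copy of $\rps$ for each closed
region. If we give each such $\rps$ one vertex, then there are two more
vertices in total than in $\tri$.
\end{corollary}

\begin{proof}
No $Y_R$ is $\Omega$, so \eqref{e-count} forces $\chi(R)=1$ for all $R$. The
bundles over the discs are then exactly the neighbourhoods of the edges of
$\tri^+$. Thus $N$ consists of $|\tri^+|$ and the copies of $\rps$, punctured
once at each vertex.
\end{proof}

\section{Prime decomposition without exceptions}\label{s-prime}

To continue past an invalid edge, we remember how to undo each surgery on a
projective plane. A \emph{paired triangulation} is an orbifold triangulation
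$\tri$ with a perfect matching on its cone points. It represents the closed
manifold $M(\tri)$ obtained by deleting neighbourhoods of the cone points and
gluing the matched boundary components. The gluing maps are immaterial, since
every homeomorphism of $\rpp$ is isotopic to the identity.

We use the orbit counting algorithm of Agol, Hass and Thurston \cite{aht}.
Given $m$ isometries between subintervals of $\{1,\dots,L\}$, it counts their
orbits in time polynomial in $m$ and $\log L$. In particular it counts the
components of a normal surface. It also decides whether two points lie in the
same orbit: we pair them and count again.

\begin{lemma}\label{l-find}
If an orbifold triangulation contains a non-trivial normal sphere or two-sided
projective plane, then it contains one with $\delta=1$. In time
$4^n\operatorname{poly}(n)$ we can find one, with coordinates of polynomial
length, or show that there is none.
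\end{lemma}

\begin{proof}
Choose such a surface $S=\hat x$ with $Q(S)$ minimal, and suppose
$\delta(S)\geq2$. Take a non-zero rational vector in $V(Q(S))$ with coordinate
sum zero, and move from $x$ along it in both directions until some coordinate
vanishes. Clearing denominators, we obtain $mx=x_1+x_2$, where $m>0$ and the
$x_i$ are even, non-negative and of smaller support. Now $\hat x_1+\hat x_2$ is
$m\hat x$ plus a non-negative combination of vertex links, so some $\hat x_i$
has $\chi>0$. It therefore has a component that is a sphere or two-sided
projective plane. This component is non-trivial, contradicting minimality.

For each of the $4^n$ sets $Q$, test whether $V(Q)$ is a line spanned by a
primitive non-negative integer vector $x$ with $\chi(\hat x)>0$. By the above,
some $Q$ passes if a suitable surface exists. If $Q$ passes, then the two-sided
surface $2\hat x$ is either connected or two copies of $\hat x$, and we return
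a component. Cramer's rule bounds its coordinates.
\end{proof}

\begin{lemma}\label{l-irred}
If a paired triangulation $\tri$ has no non-trivial normal sphere, then every
component of $M(\tri)$ is irreducible.
\end{lemma}

\begin{proof}
Let $X$ be $|\tri|$ minus its cone points, and suppose that some sphere in $X$
bounds no ball. Apply the usual normalisation procedure, keeping after each
compression a sphere that bounds no ball. The only move that a cone point could
obstruct is the isotopy across a disc bounded by an arc $\alpha$ of the sphere,
lying in one tetrahedron, and a subarc $\beta$ of an edge between consecutive
intersection points.

If $\beta$ contains the midpoint of an invalid edge, then by symmetry its two
ends are the same point of $X$. So $\alpha$ closes up to a loop in the sphere.
This loop reverses the orientation of $X$, since the gluings around an invalid
edge reverse its direction and preserve the sense of rotation about it. A
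sphere contains no such loop. Normalisation therefore succeeds. The result is
not a vertex link, because spherical links bound balls. This contradiction
shows that $X$ is irreducible.

A sphere in $M(\tri)$ meets the glued projective planes in two-sided curves,
which bound discs in those planes. By compressing along innermost discs, any
sphere that bounds no ball would yield such a sphere in $X$.
\end{proof}

Suppose $\tri$ is paired, and let $Z=|\tri|_\Sigma$ be as in
Theorem~\ref{t-surgery}. Keep the old matching, and match the two cone points
created by each projective plane of $\Sigma$. Then $M(Z)$ is obtained from
$M(\tri)$ by surgery on the \emph{spheres} of $\Sigma$ alone.

\begin{lemma}\label{l-track}
The cone points of $Z$, their matching, and the components of $Z$ that contain
them can be computed in time polynomial in $n$ and the length of the
coordinates of $S$.
\end{lemma}

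\begin{proof}
We read off $\tri^+$ from $Q(S)$. By the proof of Theorem~\ref{t-surgery}, the
cone points of $Z$ arise in three ways.
\begin{itemize}
\item The midpoint of an invalid edge of $\tri$ ends up in $Y_R$, where $R$
contains its middle segment.
\item An invalid edge of $\tri^+$ gives a matched pair. One is its midpoint,
and the other lies in $Y_R$, where $R$ has the corresponding boundary circle.
\item Each projective plane $F\subseteq\partial N$ has an apex, which is an old
vertex or one of a new matched pair. It ends up over the unique non-orientable
piece into which the vertical surfaces cut $F$. So it is either a vertex of
$\tri^+$ with link $\rpp$ whose corners lie in $F$, or it lies in $Y_R$, where
$R$ is non-orientable and carries a product bundle with one end in $F$.
\end{itemize}
Each relevant region has a boundary circle or contains a middle segment. We can
therefore list $O(n)$ segments that represent them all. It remains to decide
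which of these segments share a region, whether that region is orientable,
whether its bundle is a product, and which component of $\partial N$ contains a
given end of a segment.

Number the segments consecutively along each edge of each tetrahedron. Face
gluings and strips relate them by $O(n)$ isometries of intervals. The same is
true for segments with a sense of rotation about them, for directed segments,
and for ends of segments joined by arcs in $\partial N$. The four questions are
orbit questions for these four systems respectively.
\end{proof}

\begin{algorithm}[Prime decomposition]\label{a-prime}
The input is a triangulation $\tri$ of a closed connected 3-manifold $M$.
\begin{enumerate}
\item Compute $H_1(M)$, give $\tri$ the empty matching, and set $j=0$.
\item While Lemma~\ref{l-find} finds a surface $S$ in $\tri$:
\begin{itemize}
\item Crush $S$, and compute the matching on $Z$.
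\item Delete, one at a time, the components of $Z$ that do not survive in
$\trijr$. When deleting a copy of $\Omega$, increase $j$ by one if its two cone
points are matched together. Otherwise match their two partners with each
other.
\item Replace $\tri$ by $\trijr$, with the resulting matching.
\end{itemize}
\item Output the components of $M(\tri)$, and $j$ copies of $\rpp\times S^1$.
Let $H$ be the direct sum of their first homology groups.
\item Write $H_1(M)\cong H\oplus\Z^g\oplus\Z_2^a\oplus\Z_3^b$. Output $a$
copies of $\rps$, $b$ copies of $L_{3,1}$, and $g$ sphere bundles, which are
twisted if and only if $M$ is non-orientable.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{t-alg}
On every input with $n$ tetrahedra, Algorithm~\ref{a-prime} outputs the prime
summands of $M$, possibly together with copies of $S^3$. It crushes at most $n$
surfaces and takes time $4^n\operatorname{poly}(n)$. The final paired
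triangulation has at most $n$ tetrahedra. The summands can be returned as
closed triangulations with $O(n)$ tetrahedra in total.
\end{theorem}

\begin{proof}
Each crushing removes a tetrahedron, so the loop runs at most $n$ times.
Throughout, $M$ is a connected sum of the components of $M(\tri)$, of $j$
copies of $\rpp\times S^1$, and of some copies of $S^3$, $\rps$, $L_{3,1}$ and
sphere bundles. Passing from $\tri$ to $Z$ preserves this, since it is surgery
on spheres. So do the deletions. Indeed, a copy of $\Omega$ contributes
$\rpp\times I$ to $M(Z)$, and this either closes up to $\rpp\times S^1$ or is a
collar between its two partners.

By Lemma~\ref{l-irred}, the manifolds in step~(3) are irreducible. Homology
counts the missing summands, as in \cite{jr,burton}, and there are $O(n)$ of
them. In a non-orientable manifold all sphere bundle summands may be taken
twisted \cite[Chapter~3]{hempel}.

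To triangulate $M(\tri)$, subdivide barycentrically a fixed number of times so
that $\tri$ is simplicial and the cone points are vertices with disjoint stars.
Remove these open stars. Given matched boundary components $F$ and $F'$, choose
simple one-sided edge cycles in them, of lengths $\ell$ and $\ell'$. Join $F$
to $F'$ by a copy of $\rpp\times I$ in which the two cycles cobound a vertical
annulus, and triangulate this annulus with $\ell+\ell'$ triangles. Cutting
along the annulus leaves a ball with triangulated boundary, which we cone from
an interior point. This takes polynomial time and uses $O(n)$ tetrahedra
overall. Lemmata~\ref{l-find} and~\ref{l-track} now give the running time.
\end{proof}

Any 3-sphere in the output comes from a closed 0-efficient component, and can
be discarded by the test in \cite{jr}. As in \cite{burton}, we list the
summands without recording their relative orientations.

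\section{Minimal triangulations}\label{s-minimal}

Define the \emph{weight} $w(P)$ of a closed prime manifold $P\neq S^3$ by
\[
w(P)=\begin{cases}
2 & \text{if $P$ is $\rps$ or $L_{3,1}$},\\
3 & \text{if $P$ is a sphere bundle},\\
\Delta(P)+2 & \text{otherwise}.
\end{cases}
\]
Extend $w$ additively over connected sums, with $w(S^3)=0$. This is well
defined, because prime summands are unique up to exchanging the two sphere
bundles.

\begin{theorem}\label{t-exact}
Let $M$ be a closed connected 3-manifold with no two-sided projective planes,
and let $v\geq1$. The least number of tetrahedra in a triangulation of $M$ with
exactly $v$ vertices is
\[ w(M)+v-1, \]
with precisely the following exceptions.
\begin{enumerate}
\item[(i)] It is $w(M)-2$ if $v=1$ and $M$ is irreducible and is not $S^3$,
$\rps$ or $L_{3,1}$.
\item[(ii)] It is $w(M)+v-2$ if $v=1$ and $M$ is a sphere bundle, if $v=2$ and
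$M\neq S^3$ is irreducible, or if $v=4$ and $M=S^3$.
\item[(iii)] It is $1$ if $v=1$ and $M=S^3$.
\end{enumerate}
\end{theorem}

For the lower bound, define the \emph{excess} of a triangulation $\tri$ of $M$
with $n$ tetrahedra and $v$ vertices to be
\[ \eps(\tri)=n-v+3-w(M). \]
We must show that $\eps\geq2$ outside the listed cases. We will see that
crushing a sphere $S$ with $\delta(S)=1$ lowers the excess by $|Q(S)|-1$. We
therefore begin with the case in which nothing is lost.

\begin{lemma}\label{l-onequad}
Let $\tri$ be closed, with no two-sided projective planes. If $\tri$ has a
normal sphere $S$ with $|Q(S)|=1$, then some face of $\tri$ is a cone.
\end{lemma}

\begin{proof}
Since $V(Q(S))=\R$, the sphere $S$ is a multiple of a connected normal surface
$F$ with exactly one quadrilateral, say separating $ab$ from $cd$. As
$\chi(F)>0$, the surface $F$ is a sphere or a one-sided projective plane.
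Suppose that no face is a cone.

Co-orient each normal arc of $F$ towards the corner of the face that it cuts
off. These co-orientations agree across each corner of a normal triangle, and
disagree across each corner of the quadrilateral. So every vertex of $F$ meets
an even number of corners of the quadrilateral. In cyclic order, these corners
lie on $ac$, $bc$, $bd$ and $ad$.

Suppose two adjacent corners coincide in $F$, say those on $ac$ and $bc$. Then
these two edges are identified. Since $abc$ is not a cone, the identification
takes $ac$ to $cb$. The side of the quadrilateral in $abc$ is therefore a loop
along which the co-orientation of $F$ is reversed. So $F=\rpp$, and this loop
is essential. There are now three cases.
\begin{itemize}
\item \emph{The corners coincide in two adjacent pairs, at distinct points.}
Then two opposite sides are disjoint essential loops in $\rpp$, which is
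impossible.

\item \emph{All four corners coincide.} Then all four sides are essential loops
through one point, and any two are equal or meet only at that point. Cutting
$\rpp$ along one of them gives a bigon, and each of the others joins its two
corners. So every complementary region is a bigon. But the quadrilateral is a
complementary region with four corners.

\item \emph{The corners coincide in two opposite pairs, at distinct points.}
Then the diagonals of the quadrilateral are loops that cross exactly once. So
$F=\rpp$, and each diagonal is essential and one-sided as a curve in $F$.
Consider the diagonal from $ac$ to $bd$. The sides in $abc$ and $abd$ lie on
opposite sides of it. By one-sidedness, these two sides are joined at the
common vertex by a fan of triangles, possibly empty. Both are co-oriented
towards $cd$, and the fan preserves co-orientation. So the co-orientation of
$F$ is preserved along an essential loop, and $F$ is two-sided.
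\end{itemize}
Each case is a contradiction.
\end{proof}

\begin{lemma}\label{l-excess}
Let $\tri$ be a connected closed triangulation with no two-sided projective
planes. Then:
\begin{enumerate}
\item[(a)] $\eps(\tri)\geq0$;
\item[(b)] if some face is a cone, then $\eps(\tri)\geq2$;
\item[(c)] if $\eps(\tri)\leq1$, then either $M$ and $v$ are as in
Theorem~\ref{t-exact}(i), or $\eps(\tri)=1$ and they are as in
Theorem~\ref{t-exact}(ii).
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\tri$ is 0-efficient, and apply (E). If $M=S^3$ then
$v\leq2$, so $\eps\geq2$. Otherwise $M$ is irreducible, $v=1$, and no face is a
cone. Then $\eps=n\geq2$ for $\rps$ and $L_{3,1}$ by (C), and
$\eps=n-\Delta(M)\geq0$ for all other $M$. All three claims hold.

For the remaining triangulations we use induction on $n$. Lemma~\ref{l-find}
gives a non-trivial normal sphere $S$ with $\delta(S)=1$. Put $q=|Q(S)|$, and
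call the one or two components of $M_S$ \emph{pieces}. They contain no
two-sided projective planes. By Corollary~\ref{c-vertex}, each piece is either
a component of $\trijr$ or one of three \emph{degenerate} pieces with no
tetrahedra: $S^3$ with three vertices, $L_{3,1}$ with one vertex, or $\rps$
with one vertex. The formula for $\eps$ gives zero on each degenerate piece.

The pieces have $n-q$ tetrahedra and $v+2$ vertices in total. If $S$ separates
then there are two pieces, of total weight $w(M)$. Otherwise there is one, of
weight $w(M)-3$. In both cases
\begin{equation}\label{e-excess}
\eps(\tri)=q-1+\sum_{\text{pieces }\tri'}\eps(\tri').
\end{equation}
This proves (a).

For (b), let the face $abc$ be a cone, with $ab$ identified to $ac$, and let
$m$ be the number of arcs of $S$ in this face that cut off $a$. The central
hexagon meets each of $ab$ and $ac$ in the $(m+1)$th segment from $a$. These
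are the same directed segment. Its region is a disc, which corresponds to a
single edge of $\tri^+$, and the bundle over it is a product. So the
corresponding face of $\tri^+$ is again a cone.

This face is not in a degenerate piece. The edges of a face of the degenerate
$S^3$ are distinct, those of the degenerate $L_{3,1}$ are identified
cyclically, and the degenerate $\rps$ has no triangular faces. By induction
some piece has excess at least two, and (b) follows from \eqref{e-excess}.

For (c), suppose $\eps(\tri)\leq1$. By (b) and Lemma~\ref{l-onequad} we have
$q\geq2$. So \eqref{e-excess} gives $\eps(\tri)=1$, and every piece has excess
zero. By induction, every piece is then irreducible with one vertex and is not
$S^3$, unless it is the degenerate $S^3$. There are at most two pieces and
$v+2\geq3$ vertices, so the degenerate $S^3$ must occur.

If it is the only piece, then $M$ is a sphere bundle and $v=1$. If it occurs
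twice, then $M=S^3$ and $v=4$. Otherwise the other piece is $M$ itself, so
$M\neq S^3$ is irreducible and $v=2$.
\end{proof}

We now construct triangulations that meet these bounds. A \emph{snapped ball}
is a tetrahedron $abcd$ with $abc$ glued to $abd$. It is a 3-ball with three
vertices, bounded by the two cones $acd$ and $bcd$. For $m\geq1$, arrange
tetrahedra $a_ia_{i+1}cd$, with $i\in\Z_m$, cyclically around the edge $cd$ to
form a bipyramid. Glue $a_ia_{i+1}c$ to $a_ia_{i+1}d$ for each $i$. The result
$W_m$ is a 3-sphere made of $m$ snapped balls, with $m+1$ vertices.

\begin{lemma}\label{l-block}
Every prime $P\neq S^3$ without two-sided projective planes has a one-vertex
triangulation with $w(P)$ tetrahedra that contains a snapped ball.
\end{lemma}

\begin{proof}
The face $a_1a_2c$ of $W_2$ is an embedded triangle. Ungluing it leaves a
3-ball that is bounded by two triangles, has all its vertices on the boundary,
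and contains a snapped ball. Regluing the two triangles with a one-third twist
gives $L_{3,1}$. If $P$ is irreducible and is not $\rps$ or $L_{3,1}$, insert
this ball into any face of a minimal triangulation of $P$, which has one vertex
by (E).

For $\rps$, take a snapped ball $abcd$ and a tetrahedron $0123$, and glue
\[ 012\to123,\qquad 013\to acd,\qquad 023\to cdb. \]
There is one vertex, and there are three valid edges: $ab$,
\[ x=01=12=23=03=ac=ad=cb=db,\qquad z=02=13=cd. \]
So $\chi=0$ and the triangulation is closed. The faces give the relations
$x^2=z$, $z=1$ and $ab=x^2$, so $\pi_1=\Z_2$.

For the sphere bundles, take the bipyramid of $W_3$, keep the gluing
$a_3a_1c\to a_3a_1d$, and glue
\[ a_1a_2c\to a_2ca_3,\qquad a_1a_2d\to a_2da_3, \]
or else the same with $c$ and $d$ exchanged on the right of both arrows. In
either case there is one vertex, and there are four valid edges: $cd$,
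$a_3a_1$,
\[ x=a_1a_2=a_2c=a_2d=ca_3=da_3,\qquad u=a_1c=a_1d=a_2a_3. \]
Again $\chi=0$. The relations reduce to $cd=1$, $u=x^2$ and
$a_3a_1=x^{-3}$, so $\pi_1=\Z$. The two displayed gluings are mirror images
under $c\leftrightarrow d$, and the exchange reverses both. So one choice is
orientable and the other is not.

By geometrisation, these fundamental groups identify the manifolds as $\rps$
and the two sphere bundles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-exact}]
Since $n=w(M)+v-3+\eps$, Lemma~\ref{l-excess} gives all the lower bounds except
(iii), which is trivial.

The exceptional values are attained. For (i) and (iii) this follows from (E)
and the one-vertex, one-tetrahedron 3-sphere. For (ii), use (C) for $\rps$,
$L_{3,1}$ and the sphere bundles; a two-tetrahedron sphere bundle has one
vertex by the lower bound. For $S^3$, use the double of a tetrahedron. For any
other irreducible $M$, insert into a face of a minimal triangulation the cone
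on the double of a triangle. This adds two tetrahedra and one vertex.

In general, write $M=P_1\#\cdots\#P_s$ with each $P_i\neq S^3$ prime. Start
with $W_m$ for $m=s+v-1$, which is positive outside case (iii). Do the
following for $i=1,\dots,s$. In the current triangulation, of $M'$ say, the
face $a_icd$ is a cone whose apex $a_i$ is distinct from the vertex $c=d$. It
is therefore an embedded disc. Ungluing it gives $M'$ minus an open ball,
bounded by two cones. Substitute this for the snapped ball in the triangulation
of $P_i$ from Lemma~\ref{l-block}.

The interior of the snapped ball is embedded in $P_i$, so the result is
$M'\#P_i$. Exchanging the two cones reverses the orientation of the boundary
sphere, so both connected sums are available. This step adds $w(P_i)-1$
tetrahedra, merges $a_i$ with $c$, and leaves the other vertices $a_j$
distinct. We finish with $m+1-s=v$ vertices and $m+w(M)-s=w(M)+v-1$ tetrahedra.
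\end{proof}

\begin{corollary}
Let $M$ be closed and connected, with no two-sided projective planes. Unless
$M$ is $S^3$, $\rps$ or $L_{3,1}$, every minimal triangulation of $M$ has one
vertex. If $M$ has at least two prime summands then $\Delta(M)=w(M)$, and
\eqref{e-main} holds.
\end{corollary}

\begin{proof}
Compare the values in Theorem~\ref{t-exact} as $v$ varies, and apply (M).
\end{proof}

\begin{corollary}
Any closed connected 3-manifold that is triangulated with $n\geq2$ tetrahedra
has at most $n/2$ prime summands. This is attained for every even $n$ by a sum
of copies of $\rps$.
\end{corollary}

\begin{proof}
Suppose $M$ has $s\geq2$ summands. If $M$ is orientable then
$n\geq w(M)\geq2s$. Otherwise, let $t\geq1$ of the summands be non-orientable.
The orientation cover $\tilde M$ is the sum of the orientation covers of these,
two copies of each other summand, and $t-1$ copies of $S^2\times S^1$. Each of
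the $t$ covers has infinite fundamental group, and so has weight at least
three. Hence
\[ w(\tilde M)\geq3t+4(s-t)+3(t-1)\geq4s-1. \]
The lifted triangulation has at least two vertices, so Theorem~\ref{t-exact}
gives $2n\geq w(\tilde M)$, and thus $n\geq2s$. Sharpness follows from
\eqref{e-main} and (C).
\end{proof}

We end by showing that Theorem~\ref{t-exact} needs its hypothesis.

\begin{example}\label{x-fail}
Take the bipyramid of $W_3$, keep the gluing $a_3a_1c\to a_3a_1d$, and attach a
fourth tetrahedron $0123$ by
\[ a_2ca_1\to012,\quad a_2da_1\to103,\quad a_2ca_3\to230,\quad
a_2da_3\to321. \]
There is one vertex, and there are five valid edges: $cd$, $a_3a_1$,
\begin{gather*}
x=a_2c=da_2=01=23,\qquad y=a_1a_2=a_2a_3=20=31,\\
u=a_1c=a_1d=ca_3=da_3=21=30.
\end{gather*}
So the triangulation is closed. The relations reduce to $cd=1$, $x^2=1$,
$u=yx=xy$ and $a_3a_1=u^{-2}$. Thus $\pi_1=\Z\times\Z_2$, and by
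\cite[Chapter~9]{hempel} and geometrisation the manifold is $\rpp\times S^1$.

This triangulation contains a snapped ball. The construction in the proof of
Theorem~\ref{t-exact} therefore triangulates the sum of $s$ copies of
$\rpp\times S^1$ with one vertex and $4s$ tetrahedra. By (C), this sum has
weight $5s$, so the formula $\Delta=w$ fails for all $s\geq2$.

It also fails in the form \eqref{e-main}. Since
$\Delta(\rpp\times S^1\#\rpp\times S^1)\leq 8$, that form would require
$\mathrm{c}(\rpp\times S^1)\leq2$, and in fact this complexity is known to be
$1$. With this value, \eqref{e-main} predicts $3s$ tetrahedra, which is too
few, as we now show. Suppose $s\geq2$, and let $\tri$ have $n$ tetrahedra. Its
orientation cover is a sum of $2s-1$ copies of $S^2\times S^1$ with at least two
vertices, so Theorem~\ref{t-exact} gives only $n\geq3s-1$, which does not
decide the matter. We therefore claim failure only for the formula $\Delta=w$,
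that is, for \eqref{e-main} with each $\mathrm{c}(P)$ replaced by the number of
tetrahedra that it equals in (M). All statements above about the failure of
\eqref{e-main} are meant in this sense.
\end{example}

Two questions remain open. We do not know whether some other additive weight
gives an exact formula when two-sided projective planes are present. Nor do we
know whether the $O(n)$ bound on closed triangulations of the summands in
Theorem~\ref{t-alg} can be lowered to $n$.

\end{document}

**Correction to Example 16 (the final example).** Its last paragraph should be deleted: its opening sentence overstates what is proved. The example proves that Δ(M) = w(M), and hence Theorem 10, fails for sums of copies of RP² × S¹. It does not prove that the version in terms of Matveev complexity, Δ(M) = c(M) + 2k + 3g, fails for these manifolds. The two versions agree when there are no two-sided projective planes. The statements in the abstract and introduction that "the formula fails" refer to Δ(M) = w(M) only. No other result is affected.
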